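\documentclass[12pt, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\title{Price's law for the massless Dirac--Coulomb system by inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\charge}{\mathbf{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Kel}{\mathcal{K}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ang}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
  Baskin, Gell-Redman and Marzuola found the sharp decay rates, on
  compact sets and along timelike rays, for the massless
  Dirac--Coulomb system and for the wave equation with an inverse
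  square potential.  We give a short elementary proof of their theorem,
  including sharpness and the exceptional couplings.  Both equations
  reduce to one $2\times2$ system on the half line.  A conformal
  inversion preserves this system and turns decay at timelike infinity
  into vanishing at $r=0$, which is governed by an ordinary
  differential equation.  The proof uses no microlocal analysis,
  resolvent estimates or hypergeometric functions, and it extends the
  range of charges from $\abs{\charge}<1/2$ to
  $\abs{\charge}<\sqrt3/2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

We study the late-time decay of waves in two scale invariant singular
potentials on $\reals\times\reals^3$.  Baskin, Gell-Redman and
Marzuola~\cite{BGM} showed that in both models an observer at rest and
an observer moving at constant speed see different rates of decay.  Our
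purpose is to prove their theorem by elementary means.

The first model is the massless Dirac--Coulomb system
\begin{equation}
  \label{eq:dc}
  \Big(\gamma^0\Big(\partial_t+\frac{i\charge}{r}\Big)
  +\sum_{j=1}^3\gamma^j\partial_j\Big)\psi=0,
  \qquad \psi(0)=\psi_0\in C_c^\infty(\reals^3\setminus\{0\};\CC^4).
\end{equation}
Here $x=r\theta$ with $\theta\in\sphere^2$, and the Dirac matrices
anticommute and satisfy $(\gamma^0)^2=-(\gamma^j)^2=1$.  We take
$\charge$ real with $\abs{\charge}<\sqrt3/2$, so that the Hamiltonian
is essentially self-adjoint~\cite[Chapter 4]{Thaller}.

The second model is the wave equation
\begin{equation}
  \label{eq:is}
  \partial_t^2u-\Delta u+\frac{\digamma}{r^2}u=0,\qquad
  (u,\partial_tu)|_{t=0}=(\phi_0,\phi_1)\in
  C_c^\infty(\reals^3\setminus\{0\})^2,
\end{equation}
with $\digamma>-1/4$.  Its evolution is defined by the Friedrichs
extension.  Put
\[
  \alpha=2\sqrt{1-\charge^2}-2,\qquad
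  \beta=\begin{cases}
    \sqrt{9+4\digamma}-1 &\text{if $\sqrt{1+4\digamma}$ is an odd integer},\\
    \sqrt{1+4\digamma}-1 &\text{otherwise}.
  \end{cases}
\]
The following is \cite[Theorem 1.1]{BGM}, where it is assumed that
$\abs{\charge}<1/2$.

\begin{theorem}
  \label{thm:main}
  Let $\chi\in C_c^\infty(\reals^3\setminus\{0\})$, $0<\gamma<1$ and
  $\theta\in\sphere^2$, and let $\norm{\cdot}$ be any $L^q(\reals^3)$
  norm, $1\le q\le\infty$.  As $t\to\infty$, the solutions of
  \eqref{eq:dc} and \eqref{eq:is} satisfy
  \begin{align*}
    \norm{\chi\psi(t,\cdot)}&\lesssim t^{-3-\alpha}, &
    \norm{\chi u(t,\cdot)}&\lesssim t^{-2-\beta},\\
    \abs{\psi(t,\gamma t,\theta)}&\lesssim t^{-3-\alpha/2}, &
    \abs{u(t,\gamma t,\theta)}&\lesssim t^{-2-\beta/2}.
  \end{align*}
  For $\charge\ne0$, $\digamma\neq0$ and $\chi\not\equiv0$ these rates
  are sharp: each inequality can be reversed for all initial data
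  outside a proper linear subspace.
\end{theorem}

The two regimes have a common explanation.  The inversion
$(t,r)\mapsto(-t,r)/(t^2-r^2)$ sends timelike infinity to the origin
and, with suitable weights, solutions to solutions.  The inverted
solution behaves like a power of its own radial variable
\[
  \rho=\frac{r}{t^2-r^2},
\]
and this gives, for large $t-r$,
\begin{equation}
  \label{eq:uniform}
  \abs{r\psi}\lesssim (t-r)^{-1}\rho^{1+\alpha/2},\qquad
  \abs{ru}\lesssim\rho^{1+\beta/2}.
\end{equation}
On the support of $\chi$ we have $r\asymp1$ and $\rho\asymp t^{-2}$,
while on the ray $r=\gamma t$ we have $\rho\asymp t^{-1}$.  Thus
\eqref{eq:uniform} contains all four upper bounds.  Sharpness comes
from a conservation law, which identifies the leading coefficient with
a moment of the initial data.

\begin{remark}
  We also obtain the leading term of each solution, uniformly as
  $t-r\to\infty$ (Theorems~\ref{thm:dc} and~\ref{thm:is}).  The
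  complete polyhomogeneous expansions from which \cite{BGM} deduces
  Theorem~\ref{thm:main} are neither used nor reproved here.
\end{remark}

For Price's law~\cite{Price} on black hole and other asymptotically
flat backgrounds, see Donninger--Schlag--Soffer~\cite{DSS},
Tataru~\cite{Tataru} and Hintz~\cite{HintzPrice}.  Potentials with
inverse square decay on such backgrounds are treated by
Gajic~\cite{Gajic} and Hintz~\cite{HintzLinear}.  The proof of
Theorem~\ref{thm:main} in \cite{BGM} rests on the work of
Baskin--Booth--Gell-Redman~\cite{BBG} and Baskin--Marzuola~\cite{BM}.
It involves propagation of singularities through $r=0$, Fredholm theory
on Sobolev spaces of variable order, and a computation of resonances
with hypergeometric functions.  We know of no other proof of the
Dirac--Coulomb statement.  Individual angular modes can also be
represented by special functions: see Cheeger--Taylor~\cite{CT} in the
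scalar case, and Cacciafesta--S\'er\'e~\cite{CS} for Dirac--Coulomb.
The latter representation is used in the recent Strichartz estimates
of~\cite{CDXZ}.

The closest work to ours is that of Gajic and Van de Moortel~\cite{GV},
who treat \eqref{eq:is} and a charged scalar field through a conformal
embedding into $AdS_2\times\sphere^2$.  Their coordinates are, up to
scale, our inverted ones.  The idea of reading the tail from the
boundary behavior of a transformed solution is theirs in this setting,
as are the scalar profile in Theorem~\ref{thm:is} and the use of a
logarithmic change of gauge.  Conformal proofs of decay are of course
much older; see Morawetz~\cite{Morawetz} and
Christodoulou~\cite{Christodoulou}.

We add two things.  First, we work with a first order system that
contains both models.  Its behavior at $r=0$ follows from two
integrating factors and conservation of the $L^2$ norm, and these
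replace the twisted energy estimates and twisted Sobolev spaces
of~\cite{GV}.  Second, we prove sharpness for compactly supported data
by a single conserved pairing.  The genericity statement of \cite{GV}
concerns data reaching null infinity, for which there are no
exceptional couplings, so it does not give the sharpness needed here.
Pairing with a solution that is singular on a backward light cone is a
device going back to Hadamard~\cite{Hadamard}.

Section~\ref{sec:radial} introduces the radial system and proves two
lemmas about it.  Section~\ref{sec:asymptotics} derives the asymptotics
for both models and then proves sharpness.
Appendix~\ref{sec:separation} records the standard separation of
variables for the Dirac operator.

\section{The radial system and its inversion}
\label{sec:radial}

Let $\charge\in\reals$ and $\kappa>\abs{\charge}$ be such that
$s=\sqrt{\kappa^2-\charge^2}>1/2$.  We consider the system
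\begin{equation}
  \label{eq:system}
  r(\partial_t+\partial_r)f=-i\charge f+\kappa g,\qquad
  r(\partial_t-\partial_r)g=-i\charge g-\kappa f
\end{equation}
for $\Psi=(f,g)$ on $\reals_t\times(0,\infty)_r$.  In matrix form it
reads
\begin{equation}
  \label{eq:ode}
  r\partial_r\Psi=A\Psi-rJ\partial_t\Psi,\qquad
  A=\begin{pmatrix}-i\charge&\kappa\\ \kappa&i\charge\end{pmatrix},\quad
  J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
The matrix $A$ has eigenvalues $\pm s$, and its spectral projections
$P_\pm=\frac12(1\pm A/s)$ are bounded uniformly in $\kappa$.  The range
of $P_+$ is spanned by $\ee=(1,(s+i\charge)/\kappa)$, so $r^s\ee$ is a
static solution.

Write $t_\pm=t\pm r$.  If $\Psi=(f,g)$ and $\Phi=(f_1,g_1)$ are
solutions, then \eqref{eq:system} gives
\begin{equation}
  \label{eq:conservation}
  \partial_t\ang{\Psi,\Phi}+\partial_r\ang{J\Psi,\Phi}=0,
\end{equation}
where $\ang{\Psi,\Phi}=f\bar f_1+g\bar g_1$.  Equivalently, the form
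$\omega(\Psi,\Phi)=g\bar g_1\,dt_+-f\bar f_1\,dt_-$ is closed.  One
consequence is a uniqueness principle:
\begin{enumerate}
\item[(U)] Let $\Psi$ be a smooth solution on
  $\{t\ge t_0,\ r>0,\ t_+<b\}$ that tends to $0$ as $r\to0$, locally
  uniformly in $t$.  If $\Psi$ vanishes at $t=t_0$, then it vanishes
  identically.
\end{enumerate}
Indeed, for $b'<b$ we have
$\frac{d}{dt}\int_0^{b'-t}\abs{\Psi}^2dr=-2\abs{f(t,b'-t)}^2\le0$.

We call a distributional solution $\Psi$ \emph{regular}, with data
$\Psi_0$ at time $t_0$, if
\[
  \Psi\in C^\infty\big(\reals;L^2((0,\infty);\CC^2)\big),\qquad
  \Psi(t_0)=\Psi_0\in C_c^\infty((0,\infty);\CC^2).
\]
A regular solution exists for every such $\Psi_0$.  To see this, write
the system as $i\partial_t\Psi=H\Psi$ with $H=-iJ(\partial_r-A/r)$.  On
$C_c^\infty$ the operator $H$ is symmetric and commutes with the
conjugation $(f,g)\mapsto(\bar g,\bar f)$.  By von Neumann's
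theorem~\cite[Theorem X.3]{RS}, these two properties imply that it has
a self-adjoint extension.  Since $H$ preserves $C_c^\infty$, the
solution $e^{-i(t-t_0)H}\Psi_0$ is regular.

A regular solution is smooth in $r>0$, because \eqref{eq:ode} trades
$r$-derivatives for $t$-derivatives.  Its time derivatives are again
regular.  If $\Psi_0$ is supported in $[\delta,R]$, then $\Psi$ is
supported in $r\le R+\abs{t-t_0}$, by \eqref{eq:conservation} applied
on characteristic triangles with base in $r>R$.

To sum over angular modes we only need constants that grow polynomially
in $\kappa$.  We therefore fix an exponent $p$ with $1/2<p\le s$, and
write $D$ for any quantity of the form
\[
  D=C(1+\kappa)^N\norm{\Psi_0}_{C^N}.
\]
Here $C$ and $N$ may change from line to line.  They may depend on
$\charge$, $p$, $\delta$, $R$ and the parameters $T,j,k$ below, but not
on $\kappa$ or otherwise on $\Psi_0$.

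\begin{lemma}
  \label{lem:origin}
  Let $\Psi$ be regular.  For all $j,k\ge0$ and $T>0$,
  \begin{equation}
    \label{eq:origin}
    \abs{\partial_t^j(r\partial_r)^k\Psi(t,r)}\le Dr^p
    \qquad\text{when }\abs{t-t_0}\le T.
  \end{equation}
  Moreover, $r^{-s}\Psi$ extends continuously to
  $\reals\times[0,\infty)$, with values in $\CC\ee$ at $r=0$.
\end{lemma}

\begin{proof}
  By \eqref{eq:ode},
  $\partial_r(r^{\mp s}P_\pm\Psi)=-r^{\mp s}P_\pm J\partial_t\Psi$.  In
  particular $r^sP_-\Psi$ has a limit as $r\to0$, and the limit is zero
  because $r^{-s}\notin L^2(0,1)$.  Since $\Psi$ vanishes for large
  $r$,
  \begin{equation}
    \label{eq:integral}
    \begin{aligned}
      P_+\Psi(t,r)&=\int_r^\infty(r/y)^s\,P_+J\partial_t\Psi(t,y)\,dy,\\
      P_-\Psi(t,r)&=-\int_0^r(y/r)^s\,P_-J\partial_t\Psi(t,y)\,dy.
    \end{aligned}
  \end{equation}
  The same formulas hold for $\partial_t^j\Psi$.  As $s\ge p>1/2$,
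  Cauchy--Schwarz gives
  \[
    \abs{\partial_t^j\Psi(t,r)}\le
    Cr^{1/2}\norm{\partial_t^{j+1}\Psi(t)}_{L^2}.
  \]
  So there is no flux through $r=0$ in \eqref{eq:conservation}, and the
  norm on the right is constant in time.  It equals
  $\norm{H^{j+1}\Psi_0}_{L^2}\le D$.

  Suppose that $\abs{\partial_t^j\Psi}\le Dr^a$ for all $j$, as we now
  know for $a=1/2$, and put $b=\min(p,a+1/2)$.  Both kernels in
  \eqref{eq:integral} are at most $(r/y)^b$, so
  \[
    \abs{\partial_t^j\Psi(t,r)}\le Dr^b\int_0^{R+T}y^{a-b}\,dy\le Dr^b.
  \]
  After at most $2p$ steps we reach \eqref{eq:origin} with $k=0$.  The
  case $k>0$ follows from \eqref{eq:ode}.

  Finally take $p=s$.  By \eqref{eq:integral}, $r^{-s}P_-\Psi=O(r)$,
  while $r^{-s}P_+\Psi$ is the integral over $[r,R+T]$ of a bounded
  continuous function with values in $\CC\ee$.  This proves the last
  claim.
\end{proof}

We now turn to the inversion $\iota(t,r)=(-t,r)/(t^2-r^2)$.  In null
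coordinates it is $t_\pm\mapsto-1/t_\pm$, and it exchanges the future
cone $\{t>r\}$ with the past cone $\{t<-r\}$.  For $\Phi=(f_1,g_1)$
defined on one cone, define on the other
\begin{equation}
  \label{eq:kelvin}
  \Kel\Phi=\mu^{i\charge}\Big(\frac{f_1\circ\iota}{\abs{t_-}},\
  \frac{g_1\circ\iota}{\abs{t_+}}\Big),\qquad \mu=\frac{t_-}{t_+}>0.
\end{equation}
Since $\mu\circ\iota=1/\mu$ and $\iota^*dt_\pm=t_\pm^{-2}dt_\pm$, we
have
\begin{equation}
  \label{eq:invariance}
  \Kel^2=1,\qquad \omega(\Kel\Psi,\Kel\Phi)=\iota^*\omega(\Psi,\Phi).
\end{equation}
\emph{The map $\Kel$ takes solutions to solutions.}  Indeed, the vector
fields $V_\pm=r(\partial_t\pm\partial_r)=(t_+-t_-)\partial_{t_\pm}$
satisfy $V_\pm(F\circ\iota)=\mu^{\pm1}(V_\pm F)\circ\iota$.  So if
$\Phi$ solves \eqref{eq:system}, then $(f,g)=\Kel\Phi$ satisfies
\begin{align*}
  V_+f&=i\charge(\mu-1)f+\mu(-i\charge f+\kappa\mu^{-1}g)
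        =-i\charge f+\kappa g,\\
  V_-g&=i\charge(\mu^{-1}-1)g+\mu^{-1}(-i\charge g-\kappa\mu f)
        =-i\charge g-\kappa f.
\end{align*}
The next lemma says that $\Kel$ also preserves regularity.

\begin{lemma}
  \label{lem:inversion}
  Let $\Psi$ be regular, with data at time $1$ supported in
  $[\delta,1/4]$.  There is a regular solution $\widetilde\Psi$ that
  equals $\Kel\Psi$ on $\{t\ge-1,\ t_+<0\}$.  Its data at time $-1$ are
  supported in $[\delta/2,1/3]$ and have $C^k$ norm at most $D$ for
  each $k$.
\end{lemma}

\begin{proof}
  For $t\ge1$ the solution $\Psi$ is supported in $\{t_-\ge3/4\}$ by
  finite speed of propagation, and in $\{t_+\ge1+\delta\}$ by
  Lemma~\ref{lem:origin} and (U).  The inversion maps the segment
  $\{(-1,y):0<y<1\}$ to the curve
  \[
    \Sigma=\Big\{t_+=\frac1{1-y},\ t_-=\frac1{1+y}:0<y<1\Big\}
    \subset\{t\ge1\}.
  \]
  Hence $\Kel\Psi(-1,\cdot)$ is supported in $[\delta/2,1/3]$.  The
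  corresponding arc of $\Sigma$ is a compact subset of $\{r>0\}$, so
  \eqref{eq:origin} bounds the $C^k$ norms of $\Kel\Psi(-1,\cdot)$ by
  $D$.  Extend these data by zero, and let $\widetilde\Psi$ be a regular
  solution with these data.  By Lemma~\ref{lem:origin}, both
  $\widetilde\Psi$ and $\Kel\Psi$ tend to $0$ as $r\to0$, locally
  uniformly in $t<0$.  They therefore agree on $\{t\ge-1,\ t_+<0\}$ by
  (U).
\end{proof}

\section{Leading asymptotics and proof of Theorem \ref{thm:main}}
\label{sec:asymptotics}

The two lemmas show that at late times a regular solution is close to a
multiple of the inverted static solution
\begin{equation}
  \label{eq:W}
  W=\Kel(r^s\ee)=\rho^s\mu^{i\charge}
  \Big(\frac1{\abs{t_-}},\ \frac{s+i\charge}{\kappa\abs{t_+}}\Big).
\end{equation}
All limits as $t_-\to\infty$ below are uniform in $r>0$ and $\theta$.
Note that $\rho\le1/t_-\to0$.

\begin{proposition}
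  \label{prop:mode}
  Let $\Psi$ be regular, with data at time $0$.  Then
  \begin{equation}
    \label{eq:mode-bound}
    \abs{\Psi}\le Dt_-^{-1}\rho^p\qquad\text{for }t_-\ge1,
  \end{equation}
  and there is a constant $c\in\CC$ such that
  \begin{equation}
    \label{eq:mode-asymp}
    \Psi=cW+o(t_-^{-1}\rho^s)\qquad\text{as }t_-\to\infty.
  \end{equation}
\end{proposition}

\begin{proof}
  The change of variables $(t,r)\mapsto(1+\frac{t}{4R},\frac{r}{4R})$
  preserves the system and replaces $t_\pm$ by $1+t_\pm/(4R)$.  So it
  suffices to prove both claims for $\Psi$ as in
  Lemma~\ref{lem:inversion}.  Then $\Psi=\Kel\widetilde\Psi$ for
  $t_-\ge1$.  The point $\iota(t,r)$ has time coordinate in $[-1,0)$
  and radial coordinate $\rho$, and it tends to $(0,0)$ as
  $t_-\to\infty$.  Both claims now follow from Lemma~\ref{lem:origin}
  applied to $\widetilde\Psi$, with $c\,\ee$ the value of
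  $r^{-s}\widetilde\Psi$ at $(0,0)$.
\end{proof}

We apply this first to the Dirac--Coulomb system.  We use the standard
representation of the Dirac matrices, to which every other is conjugate
by a constant matrix.  Then $\Gamma=\sum_j\theta_j\gamma^0\gamma^j$ is a
Hermitian involution.  By Appendix~\ref{sec:separation},
\begin{equation}
  \label{eq:modes}
  r\psi=\sum_{\kappa=1}^\infty\sum_m
  \big(f_{\kappa m}\Omega^+_{\kappa m}+g_{\kappa m}\Omega^-_{\kappa m}\big),
  \qquad
  \Omega^\pm_{\kappa m}=\frac{1\pm\Gamma}{\sqrt2}\,\Omega_{\kappa m},
\end{equation}
where each pair $(f_{\kappa m},g_{\kappa m})$ is a regular solution of
\eqref{eq:system}.  The $\Omega_{\kappa m}$ are orthonormal
$\CC^4$-valued spherical harmonics of degree $\kappa-1$, and the
$\Omega_{1m}$ form a basis of $\CC^4$.

\begin{theorem}
  \label{thm:dc}
  Let $\psi$ solve \eqref{eq:dc} and put
  $s=\sqrt{1-\charge^2}=1+\alpha/2$.  There is $v\in\CC^4$ such that,
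  as $t_-\to\infty$,
  \[
    r\psi=\rho^s\mu^{i\charge}
    \Big(\frac{1+\Gamma}{t_-}+(s+i\charge)\frac{1-\Gamma}{t_+}\Big)v
    +o(t_-^{-1}\rho^s).
  \]
\end{theorem}

\begin{proof}
  We have $s>1/2$ because $\abs{\charge}<\sqrt3/2$.  For the four modes
  with $\kappa=1$, \eqref{eq:mode-asymp} gives the stated expression
  with $v=2^{-1/2}\sum_mc_{1m}\Omega_{1m}$.  For the others use
  \eqref{eq:mode-bound} with $p=\sqrt{4-\charge^2}>s$.  Since $\psi_0$
  is smooth, every $C^N$ norm of the data of a mode decays faster than
  any power of $\kappa$, and hence so does $D$.  The number of
  harmonics and their sup norms grow polynomially.  These modes
  therefore sum to $O(t_-^{-1}\rho^p)=o(t_-^{-1}\rho^s)$.
\end{proof}

The wave equation leads to the same system, with $\charge=0$ and with
$\kappa$ no longer required to be an integer.  Expand
$ru=\sum w_{\ell m}(t,r)Y_{\ell m}(\theta)$ in orthonormal spherical
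harmonics.  Then $w=w_{\ell m}$ solves
\[
  \partial_t^2w=\partial_r^2w-\frac{\ell(\ell+1)+\digamma}{r^2}w
  =\Big(\partial_r+\frac\kappa r\Big)\Big(\partial_r-\frac\kappa r\Big)w,
\]
where $\kappa=\kappa_\ell=\frac12+\sqrt{(\ell+\frac12)^2+\digamma}>\frac12$.
This classical factorization shows that
\begin{equation}
  \label{eq:fg}
  f=\partial_tw-\Big(\partial_r-\frac\kappa r\Big)w,\qquad
  g=\partial_tw+\Big(\partial_r-\frac\kappa r\Big)w
\end{equation}
solve \eqref{eq:system} with $\charge=0$ and $s=\kappa$.

By Hardy's inequality $\norm{u/r}_{L^2}\le2\norm{\nabla u}_{L^2}$, the
quadratic form of $-\Delta+\digamma/r^2$ is comparable to
$\norm{\nabla u}_{L^2}^2$.  The data lie in the domain of every power
of this operator.  Hence $u\in C^\infty(\reals;H^1(\reals^3))$, and
$(f,g)$ is regular.  Conservation of energy also bounds
$\norm{w/r}_{L^2(dr)}$ uniformly in time.

\begin{theorem}
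  \label{thm:is}
  Let $u$ solve \eqref{eq:is}.  Put $\ell_0=1$ if $\sqrt{1+4\digamma}$
  is an odd integer and $\ell_0=0$ otherwise, so that
  $\kappa_{\ell_0}=1+\beta/2$.  There is a spherical harmonic $Y$ of
  degree $\ell_0$, possibly zero, such that
  \[
    ru=\rho^{1+\beta/2}\big(Y(\theta)+o(1)\big)
    \qquad\text{as }t_-\to\infty.
  \]
\end{theorem}

\begin{proof}
  We recover each $w$ by integrating $\partial_tw=(f+g)/2$, using
  \begin{equation}
    \label{eq:drho}
    \partial_t\rho^p=-p\,(t_-^{-1}+t_+^{-1})\rho^p.
  \end{equation}
  By \eqref{eq:mode-bound}, $w(t,\cdot)$ converges locally uniformly as
  $t\to\infty$, and $(\partial_r-\kappa/r)w=(g-f)/2\to0$.  The limit of
  $w$ is thus a multiple of $r^\kappa$.  It is zero, because $w/r$ is
  bounded in $L^2$ and $r^{\kappa-1}\notin L^2(1,\infty)$.  Integrating
  \eqref{eq:mode-bound} and \eqref{eq:mode-asymp} from $t=\infty$ with
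  the help of \eqref{eq:drho} now gives
  \[
    \abs{w}\le D\rho^p,\qquad
    w=\Big({-\frac{c}{2\kappa}}+o(1)\Big)\rho^\kappa.
  \]
  Use the second formula for $\ell=\ell_0$, and the first, with
  $p=\kappa_{\ell_0+1}$, for $\ell>\ell_0$.  Summing as before, we see
  that these modes give the stated expression with
  $Y=-(2\kappa_{\ell_0})^{-1}\sum_mc_{\ell_0m}Y_{\ell_0m}$.

  There remains the mode $w_{00}$ when $\sqrt{1+4\digamma}=2k+1$, that
  is, when $\digamma=k(k+1)$ for an integer $k\ge0$.  In this case
  $U=r^{-1}w_{00}Y_{k0}$ solves the free wave equation for $r>0$.  By
  Hardy's inequality $U\in C^\infty(\reals;H^1)$.  As
  $C_c^\infty(\reals^3\setminus\{0\})$ is dense in $H^1$, the equation
  holds on all of $\reals\times\reals^3$.  The data of $U$ are smooth
  and compactly supported, so Huygens' principle gives $w_{00}=0$ for
  large $t_-$.
\end{proof}

Theorems~\ref{thm:dc} and~\ref{thm:is} imply \eqref{eq:uniform}, and
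with it the upper bounds of Theorem~\ref{thm:main}.\footnote{The bounds
  on $\chi\psi$ and $\chi u$ hold in every $C^k$ norm as well.  Indeed,
  \eqref{eq:mode-bound} applies to $\partial_t^j\Psi$, radial
  derivatives are given by \eqref{eq:ode} and \eqref{eq:fg}, and
  angular derivatives cost powers of $\kappa$.}

\subsection{Sharpness}
\label{sec:sharp}

We must show that $v$ and $Y$ are generically nonzero.  This follows
from a formula for the coefficient $c$ in \eqref{eq:mode-asymp}.

\begin{lemma}
  \label{lem:moment}
  Suppose that $s+i\charge$ is not an integer.  There is a constant
  $B\ne0$, depending only on $\kappa$ and $\charge$, such that every
  regular solution satisfies
  \begin{equation}
    \label{eq:moment}
    \int_0^\infty\ang{\Psi_0(r),r^s\ee}\,dr=Bc.
  \end{equation}
\end{lemma}

\begin{proof}
  Both sides are unchanged when we translate the time axis.  They scale
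  alike under dilations, since $W$ is homogeneous of degree $-s-1$.  So
  let $\Psi$, $\widetilde\Psi$ and $\Sigma$ be as in
  Lemma~\ref{lem:inversion} and its proof.  Between $\{t=1\}$ and
  $\Sigma$, the support of $\Psi$ is a compact subset of $\{r>0\}$.
  Stokes' theorem and \eqref{eq:invariance} give
  \begin{equation}
    \label{eq:stokes}
    \int_0^\infty\ang{\Psi_0,r^s\ee}\,dr=\int_\Sigma\omega(\Psi,r^s\ee)
    =\int_0^1\ang{\widetilde\Psi(-1,r),W(-1,r)}\,dr.
  \end{equation}

  We next extend $W$ from the past cone to a distributional solution on
  $\{t<0,\ r>0\}$.  Put $z=-s-i\charge$.  Since $z$ is not an integer,
  there are homogeneous distributions $\xi_+^z$ and $\xi_+^{z-1}$ on
  $\reals$, supported in $\xi\ge0$ and equal to the usual powers for
  $\xi>0$, with
  \[
    \partial_\xi\,\xi_+^z=z\,\xi_+^{z-1},\qquad \xi\,\xi_+^{z-1}=\xi_+^z;
  \]
  see \cite[Section 3.2]{Hormander}.  With $\xi=-t_+$ and
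  $\zeta=-t_->0$, the formula
  \[
    W=(W_1,W_2)=r^s\Big(\zeta^{\bar z-1}\xi_+^{z},\
    -\frac z\kappa\,\zeta^{\bar z}\xi_+^{z-1}\Big)
  \]
  extends \eqref{eq:W} and is homogeneous of degree $-s-1$.  As
  $V_+=(\xi-\zeta)\partial_\xi$ and $V_-=(\xi-\zeta)\partial_\zeta$,
  the two identities above give
  \[
    V_+W_1=(s+z)W_1+\kappa W_2,\qquad
    V_-W_2=-(s+\bar z)W_2-\frac{\abs{z}^2}{\kappa}W_1.
  \]
  This is \eqref{eq:system}, because $\abs{z}=\kappa$.

  The distribution $W(t,\cdot)$ is supported in $r\le\abs{t}$.  It is
  singular only at $r=\abs{t}$, where $\widetilde\Psi$ is smooth, and
  both solutions are $O(r^s)$ at $r=0$.  By \eqref{eq:conservation},
  the pairing $\int_0^\infty\ang{\widetilde\Psi,W}\,dr$ is therefore
  independent of $t<0$.  Evaluating it at $t=-\epsilon$ and rescaling,
  we find that \eqref{eq:stokes} equals
  \[
    \int_0^\infty
    \ang{\epsilon^{-s}\widetilde\Psi(-\epsilon,\epsilon r),W(-1,r)}\,dr.
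  \]
  By Lemma~\ref{lem:origin} with $p=s$, the first factor tends to
  $cr^s\ee$ uniformly on $(0,2]$ as $\epsilon\to0$.  Each of its
  $r$-derivatives is bounded on $[1/2,2]$ uniformly in $\epsilon$, so
  the convergence holds there in $C^\infty$.  This proves
  \eqref{eq:moment}, with $B$ the finite distributional pairing
  $\int_0^\infty\ang{r^s\ee,W(-1,r)}\,dr$.  There is no need to compute
  $B$: the left side of \eqref{eq:moment} is nonzero for some $\Psi_0$,
  so $B\ne0$.
\end{proof}

For Dirac--Coulomb with $\charge\ne0$, the lemma applies to the modes
with $\kappa=1$.  Their data can be prescribed freely, so
$\psi_0\mapsto v$ is a linear map onto $\CC^4$.  The matrices
$(1\pm\Gamma)/2$ are complementary orthogonal projections and
$\abs{s+i\charge}=1$.  The leading term in Theorem~\ref{thm:dc} thus
has length at least $2\abs{v}\,t_+^{-1}\rho^s$.  In both regimes
$t_+\asymp t_-\asymp t$, so both rates for $\psi$ are attained whenever
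$v\ne0$.

For the wave equation with $\digamma\ne0$, we must check that
$\kappa_{\ell_0}$ is not an integer.  If $\ell_0=0$, this is the
definition of $\ell_0$.  If $\ell_0=1$, then $\digamma=k(k+1)$ with
$k\ge1$, and
\[
  (2k+1)^2<(2\kappa_1-1)^2=(2k+1)^2+8<(2k+3)^2.
\]
So the lemma applies to the modes of degree $\ell_0$.  By
\eqref{eq:fg}, the left side of \eqref{eq:moment} is
\[
  2\int_0^\infty\partial_tw_{\ell_0m}(0,r)\,r^{\kappa_{\ell_0}}\,dr
  =2\int_{\reals^3}\phi_1\,r^{\beta/2}\,\overline{Y_{\ell_0m}}\,dx.
\]
Hence $(\phi_0,\phi_1)\mapsto Y$ is a linear map onto the harmonics of
degree $\ell_0$.  By Theorem~\ref{thm:is}, the rate along the ray is
attained whenever $Y(\theta)\ne0$.  The rate for $\chi u$ is attained
whenever $Y\not\equiv0$, since $Y$ then vanishes on no open set.  Each
of these conditions fails only on a proper linear subspace of the data.
This completes the proof of Theorem~\ref{thm:main}.\qed

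\appendix

\section{Separation of variables}
\label{sec:separation}

In the standard representation
$\gamma^0\gamma^j=\left(\begin{smallmatrix}0&\sigma_j\\
\sigma_j&0\end{smallmatrix}\right)$, where the $\sigma_j$ are the Pauli
matrices.  Let $L=-ix\times\nabla$, and let $K$ act on
$L^2(\sphere^2;\CC^4)$ as $1+\sigma\cdot L$ in each of the two blocks.
We use the following textbook facts~\cite[Section 4.6]{Thaller}.  The
operator $K$ has an orthonormal basis of eigenfunctions, its
eigenvalues are the nonzero integers, and
\[
  K(K-1)=-\Delta_{\sphere^2},\qquad K\Gamma=-\Gamma K,\qquad
  \sum_{j=1}^3\gamma^0\gamma^j\partial_j
  =\Gamma\Big(\partial_r+\frac{1-K}{r}\Big).
\]
Multiplying \eqref{eq:dc} by $r\gamma^0$ therefore gives
\begin{equation}
  \label{eq:polar}
  \Big(\partial_t+\frac{i\charge}{r}+\Gamma\partial_r
  -\frac{\Gamma K}{r}\Big)(r\psi)=0.
\end{equation}

For $\kappa\ge1$ let $\{\Omega_{\kappa m}\}_m$ be an orthonormal basis
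of $\ker(K-\kappa)$.  Its elements are spherical harmonics of degree
$\kappa-1$, and $\ker(K-1)$ is the space of constant spinors.  The
unitary involution $\Gamma$ maps $\ker(K-\kappa)$ onto
$\ker(K+\kappa)$.  Hence the functions $\Omega^\pm_{\kappa m}$ in
\eqref{eq:modes} form an orthonormal basis of $L^2(\sphere^2;\CC^4)$,
with
\[
  \Gamma\Omega^\pm_{\kappa m}=\pm\Omega^\pm_{\kappa m},\qquad
  K\Omega^\pm_{\kappa m}=\kappa\,\Omega^\mp_{\kappa m}.
\]
The $\Omega^+_{\kappa m}$ and $\Omega^-_{\kappa m}$ components of
\eqref{eq:polar} are the two equations \eqref{eq:system}.  Finally,
$\psi_0$ lies in the domain of every power of the Hamiltonian.  So
$\psi\in C^\infty(\reals;L^2(\reals^3;\CC^4))$, and each pair
$(f_{\kappa m},g_{\kappa m})$ is regular.

\end{document}
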